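\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{amssymb}
\usepackage{amsthm}
\eqnobysec
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Self-similar measures at negative $q$]{The $L^q$-spectrum of a self-similar measure need not exist for negative $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peres and Solomyak proved that the limit defining the $L^q$-spectrum $\tau(q)$ of a self-similar measure exists for all $q>0$, whatever the overlaps. We show that this theorem extends to no negative value of $q$. The counterexamples are generated by seven similitudes of the line with ratio $1/8$. We also give a self-similar measure with integer digits for which the multifractal formalism fails on a half-line where $\tau$ is analytic and strictly convex. Both constructions rest on a mechanism used by Testud to produce phase transitions. In the opposite direction, we prove that the limit exists for all $q<0$ under the weak separation condition, in any dimension. It also exists for every Bernoulli convolution, and in that case the formalism holds at each $q<0$ where $\tau$ is differentiable.
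\end{abstract}

\section{Introduction}

We first fix the definitions. Let $\mu$ be a probability measure on $\R^d$ with compact support $K$. We write $B(x,r)$ and $U(x,r)$ for closed and open balls. An {\em $r$-packing} is a family of disjoint balls $B(x_i,r)$ with centres in $K$. For $q\in\R$ and $0<r<1$, set
\[Z(r)=Z(r,q)=\sup\sum_i\mu(B(x_i,r))^q\quad\mbox{and}\quad \tau_r(q)=\frac{\log Z(r,q)}{\log(1/r)},\]
the supremum being over all $r$-packings. Centring the balls on $K$ is the standard way to avoid the instability of grid sums for $q<0$ (see \cite{ln,ol,ri}). Let
\[\tau(q)=\limsup_{r\to0}\tau_r(q)\quad\mbox{and}\quad\underline\tau(q)=\liminf_{r\to0}\tau_r(q).\]
The convex function $\tau$ is the {\em $L^q$-spectrum} of $\mu$, with the sign convention of \cite{te}. We say that the spectrum {\em exists} at $q$ when $\tau(q)=\underline\tau(q)$.

The spectrum is designed to measure the level sets
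\[E_\alpha=\left\{x\in K:\ \lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\right\}.\]
Put $\tau^*(\alpha)=\inf_{q\in\R}(\alpha q+\tau(q))$. The Hausdorff dimension of a non-empty level set always satisfies $\dim(E_\alpha)\le\tau^*(\alpha)$ \cite{ln,ol}. If $\tau$ is differentiable at $q$, the {\em multifractal formalism} at $q$ asserts that
\begin{equation}\label{fm}
E_\alpha\ne\emptyset\quad\mbox{and}\quad\dim(E_\alpha)=\tau^*(\alpha)=\alpha q+\tau(q)\quad\mbox{for }\alpha=-\tau'(q).
\end{equation}

In this paper $\mu$ is {\em self-similar}, that is, $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$ for finitely many contracting similitudes $S_i$ and positive weights $p_i$. Under the open set condition, the spectrum exists and \eref{fm} holds at every $q$ \cite{ap,cm}. Two parts of this theory are known to survive arbitrary overlaps. Peres and Solomyak \cite{ps} proved in 2000 that the spectrum exists at every $q>0$. Feng \cite{f07} then obtained \eref{fm} at every point of differentiability $q\ge1$. Under mild separation hypotheses much more is now known for positive $q$ \cite{bf,f12,fl,sh}, and on the line the dimension of $\mu$ has recently been determined without any such hypothesis \cite{kk,oa}.

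Negative values of $q$ are governed by the balls of smallest mass, and they have resisted these methods. Two basic questions have thus remained since \cite{ps} and \cite{f07}. For an arbitrary self-similar measure and $q<0$,
\begin{enumerate}
\item does the spectrum exist at $q$?
\item does \eref{fm} hold if $\tau$ is differentiable at $q$?
\end{enumerate}
It is known that $\tau$ may have corners (phase transitions) at negative $q$, and that $\dim(E_\alpha)$ may differ from $\tau^*(\alpha)$ for the values of $\alpha$ skipped at a corner \cite{hl,te}. But, as far as we know, both answers are positive in all the cases settled so far. These include the Bernoulli convolutions associated with certain Pisot numbers \cite{f05,fo} and the measures of Testud \cite{te}; see also \cite{f03} on systems of finite type. The closest general result is due to Rutar \cite{ru}, who answered both questions positively on the line, under the weak separation condition and some additional technical assumptions. For Bernoulli convolutions with a general parameter, partial results on the corresponding level sets are given in \cite{jss}.

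We prove that both answers are negative in general. We start from the mechanism behind the phase transitions of \cite{te}. There, some of the maps are {\em light}, in the sense that their weights are small. Owing to exact overlaps, a light map loses its effect as soon as one of the other maps, which we call {\em heavy}, has been used. Very small masses are therefore carried only by light words, and these words determine $\tau(q)$ when $q$ is negative enough.

In \cite{te} two cylinders of the same generation either coincide or have disjoint interiors. We run the same mechanism on a Cantor set, where something else can happen: the heavy cylinders may contain the whole attractor of the light maps and yet miss a part of each light cylinder. The exposed parts contribute to $Z(r,q)$, but not to any local dimension. Moreover, arbitrarily small translations can hide them and expose them again. This gives our two main results.
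\begin{itemize}
\item Let $s>1$ and let $\mu_\theta$ be the law of $\sum_{n\ge1}\xi_n8^{-n}$, where the $\xi_n$ are independent, equal to $0$ with probability $8^{-s}$, and otherwise uniform on $\{\pm7,\pm8,\theta,\theta+1\}$. There are values of $\theta$ for which the spectrum of $\mu_\theta$ exists at no $q<-1/(s-1)$ (theorem~\ref{main}). Since $s$ is arbitrary, the answer to (i) is negative for every $q<0$.
\item For every $q_0<0$ there is a self-similar measure on the line, with the weak separation condition, such that $\tau$ is analytic and strictly convex on $(-\infty,q_0)$, while $\tau^*(\alpha)>0$ and $E_\alpha=\emptyset$ for all $\alpha=-\tau'(q)$, $q<q_0$ (theorem~\ref{empty}). So the answer to (ii) is negative, and the additional assumptions of \cite{ru} cannot be dropped from that part of his result.
\end{itemize}
We complete them with two positive results, which extend the submultiplicativity argument and the Frostman measures of \cite[section~3]{te}.
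\begin{itemize}
\item Under the weak separation condition alone, in any dimension, the answer to (i) is positive (theorem~\ref{wsc}).
\item For every Bernoulli convolution, whatever its ratio and its bias, both answers are positive (theorems~\ref{bc} and~\ref{bcfm}).
\end{itemize}

Section~2 deals with the weak separation condition. Sections~3 and~4 treat the spectrum and the level sets of Bernoulli convolutions. Systems with light and heavy digits are introduced in section~5, and section~6 contains the counterexamples. The proofs in the last two sections do not depend on sections~2--4.

From now on $q<0$. The function $Z(r)$ is then non-increasing in $r$, so that $\tau(q)$ and $\underline\tau(q)$ may be computed along any sequence $r_n\downarrow0$ with $r_n/r_{n+1}$ bounded. The letters $c$ and $C$ denote positive constants which do not depend on the scale and may change from line to line.

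\section{The weak separation condition}

For a word $u=u_1\cdots u_n$, we write $|u|=n$, $S_u=S_{u_1}\circ\cdots\circ S_{u_n}$, $p_u=p_{u_1}\cdots p_{u_n}$ and $K_u=S_u(K)$. Let $\rho_u$ be the ratio of $S_u$ and let $\rho_-=\min_i\rho_i$. For $0<r<1$ and $X\subset\R^d$, put
\[\Lambda_r=\{u_1\cdots u_n:\ \rho_{u_1\cdots u_n}\le r<\rho_{u_1\cdots u_{n-1}}\},\]
\[\cS_r=\{S_u:\ u\in\Lambda_r\},\qquad\cS_r(X)=\{S\in\cS_r:\ S(K)\cap X\ne\emptyset\}.\]
We use the {\em weak separation condition} of Lau and Ngai \cite{ln} in the following form (compare \cite{bf,fl}):
\[M:=\sup\{\#\cS_r(U(x,r)):\ x\in\R^d,\ 0<r<1\}<\infty.\]

\begin{theorem}\label{wsc}
Let $\mu$ be a self-similar measure on $\R^d$ satisfying the weak separation condition. For each $q<0$ there is a constant $C$ such that $Z(rr')\le CZ(r)Z(r')$ for all $r,r'\in(0,1)$. In particular, the spectrum exists at every $q<0$.
\end{theorem}

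The main step is to show that a cylinder cannot be almost covered by other cylinders without being covered.

\begin{lemma}\label{gap}
Under the weak separation condition, there is $\delta\in(0,1/2)$ with the following property. Let $0<r<1$, $S\in\cS_r$, $\mathcal T\subset\cS_r$ and $X=\bigcup_{T\in\mathcal T}T(K)$. Then either $S(K)\subset X$, or $B(y,\delta r)\cap X=\emptyset$ for some $y\in S(K)$.
\end{lemma}

\noindent{\bf Proof.} Following Feng and Lau \cite{fl}, choose a ball $U_0=U(x_0,r_0)$ with $\#\cS_{r_0}(U_0)=M$. This ball meets $K$. For every word $u$,
\begin{equation}\label{maxball}
\cS_{\rho_ur_0}(S_u(U_0))=\{S_u\circ h:\ h\in\cS_{r_0}(U_0)\},
\end{equation}
because the left side contains the right side and has at most $M$ elements.

Let $\mathcal N$ be the set of all maps $S_u^{-1}\circ S_v$ with $u,v\in\Lambda_r$ for some $r$. We claim that, for a fixed word $w$, only finitely many $g\in\mathcal N$ satisfy $g(K)\cap S_w(U_0)\ne\emptyset$. Indeed, if $g=S_u^{-1}\circ S_v$ is such a map, then $K_v$ meets $S_{uw}(U_0)$. Since $\rho_{uw}r_0<r$, there is a possibly empty word $v'$ such that $vv'\in\Lambda_{\rho_{uw}r_0}$ and $K_{vv'}$ meets $S_{uw}(U_0)$. By \eref{maxball}, $S_{vv'}=S_{uw}\circ h$ for some $h\in\cS_{r_0}(U_0)$. Hence
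\[g=S_w\circ h\circ S_{v'}^{-1}\quad\mbox{and}\quad\rho_{v'}\ge\rho_-^2\rho_wr_0.\]
There are finitely many choices for $h$ and $v'$, and the claim follows.

Suppose now that the conclusion fails for $\delta=1/j$, for every $j\ge3$. In each counterexample, discard the maps $T$ such that $T(K)$ is at distance at least $r$ from $S(K)$. The number of remaining maps is bounded independently of $j$. Applying $S^{-1}$, we obtain sets $\cG_j\subset\mathcal N$ of bounded cardinality such that $X_j=\bigcup_{g\in\cG_j}g(K)$ satisfies
\begin{equation}\label{almost}
K\not\subset X_j\quad\mbox{and}\quad\sup_{y\in K}{\rm dist}(y,X_j)\longrightarrow0.
\end{equation}
Let $\cG$ be a possibly empty set of maximal cardinality which is contained in infinitely many $\cG_j$, and keep only these indices $j$. Every $g\notin\cG$ then belongs to finitely many $\cG_j$.

The compact set $\bigcup_{g\in\cG}g(K)$ does not contain $K$, so it is disjoint from $S_w(U_0)$ for some word $w$. By the claim, $X_j$ is disjoint from $S_w(U_0)$ for all large $j$. Since $S_w(U_0)$ is open and meets $K$, this contradicts \eref{almost}. $\square$

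\medskip
\noindent{\bf Proof of theorem~\ref{wsc}.} For $S\in\cS_r$, let $p_r(S)$ be the sum of the $p_u$ over the words $u\in\Lambda_r$ with $S_u=S$. Then
\[\mu=\sum_{S\in\cS_r}p_r(S)\,\mu\circ S^{-1}.\]
Call $S$ {\em exposed} if $S(K)$ is not covered by the sets $T(K)$ with $T\in\cS_r$ and $p_r(T)>p_r(S)$. Let $Y(r)$ be the sum of $p_r(S)^q$ over the exposed maps.

Consider an $rr'$-packing with centres $x_i$. As in \cite[lemma~3.3]{te}, we keep only a dominant term: to $x_i$ we assign a map $S\in\cS_r$ of largest weight among those with $x_i\in S(K)$. This map is exposed, and
\[\mu(B(x_i,rr'))\ge p_r(S)\,\mu(B(S^{-1}x_i,r')).\]
The balls $B(S^{-1}x_i,r')$ assigned to a given $S$ form an $r'$-packing. Since $q<0$, we get
\begin{equation}\label{ZY}
Z(rr')\le Y(r)Z(r').
\end{equation}

Conversely, if $S$ is exposed, lemma~\ref{gap} provides $y_S\in S(K)$ such that $B(y_S,\delta r)$ meets no $T(K)$ of larger weight. Hence $\mu(B(y_S,\delta r))\le Mp_r(S)$. If the balls attached to $S$ and $S'$ intersect, then $S'\in\cS_r(U(y_S,r))$. Each ball thus meets at most $M-1$ others, and the family splits into $M$ packings. Together with \eref{ZY}, this gives
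\[Y(r)\le M^{1-q}Z(\delta r)\le M^{1-q}Y(\delta)Z(r).\]
Inserting this bound in \eref{ZY} proves the inequality. The sequence $CZ(2^{-n})$ is then submultiplicative, so $\tau_r(q)$ converges. $\square$

\section{The function $\tau$ for Bernoulli convolutions}

In this section and the next one, no separation is assumed. We consider maps $S_i(x)=\lambda x+t_i$, $1\le i\le J$, with $0<\lambda<1$, and we suppose that
\begin{equation}\label{hyp}
\fl 0=t_1<\cdots<t_J=1-\lambda,\qquad K=[0,1],\qquad p:=p_1=\min_ip_i.
\end{equation}
Up to an affine change of variable, this covers every Bernoulli convolution, biased or not, with ratio $\lambda\ge1/2$. The case $\lambda<1/2$ is contained in \cite{cm}.

\begin{theorem}\label{bc}
If $\mu$ satisfies \eref{hyp}, its spectrum exists at every $q<0$.
\end{theorem}

We shall compare $Z$ with an auxiliary sum. For $y\in[0,1]$, let $m_n(y)$ be the sum of the $p_u$ over the words of length $n$ such that $y\in K_u$. The function $m_n$ is upper semicontinuous, and
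\begin{equation}\label{rec}
m_{n+k}(y)=\sum_{|u|=n,\ y\in K_u}p_u\,m_k(S_u^{-1}y).
\end{equation}
Moreover,
\begin{equation}\label{easy}
p^n\le m_n(y)\le\mu(B(y,\lambda^n))\quad\mbox{and}\quad m_{n+k}(y)\ge p^km_n(y).
\end{equation}
Define
\[W_n=W_n(q)=\sup_E\sum_{y\in E}m_n(y)^q,\]
where $E$ runs over the $\lambda^n$-separated subsets of $[0,1]$ (distinct points are at distance at least $\lambda^n$).

Given a finite set $E\subset[0,1]$, an {\em $n$-class} of $E$ is a non-empty set of the form
\[A=\{y\in E\cap[i\lambda^n,(i+1)\lambda^n):\ 2^{-j-1}<m_n(y)\le2^{-j}\},\]
with integers $i,j\ge0$. We write $\gamma_A=2^{-j}$. The $n$-classes partition $E$. A point $y\in A$ is {\em $(n,k)$-inner} if it lies at distance at least $\lambda^{n+k}$ from both $\min A$ and $\max A$.

\begin{lemma}\label{classes}
Let $E\subset[0,1]$ be $\lambda^N$-separated and let $n\le N$. The following hold, with constants depending only on $q$.
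\begin{enumerate}
\item Summing over the $n$-classes of $E$, we have $\sum_A\gamma_A^q\le CW_n$.
\item For each $n$-class $A$, $\sum_{y\in A}m_N(y)^q\le C\gamma_A^qW_{N-n}$.
\item If $E'\subset E$ lies in an interval of length $2\lambda^n$ and $m_n\ge\gamma>0$ on $E'$, then $\sum_{y\in E'}m_N(y)^q\le C\gamma^qW_{N-n}$.
\item If $y\in A$ is $(n,k)$-inner, then $\mu(B(y,\lambda^{n+k}))\le2\gamma_A$.
\item If $n+k\le N$, the sum of $m_N(y)^q$ over the points of $E$ which are not $(n,k)$-inner is at most $Cp^{kq}W_nW_{N-n-k}$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} The classes contained in one interval $[i\lambda^n,(i+1)\lambda^n)$ have distinct dyadic values $\gamma_A$. Their contribution to (i) is therefore at most $(1-2^q)^{-1}m_n(y_i)^q$, where $y_i$ is a point of the class with the smallest $\gamma_A$. The points $y_i$ with $i$ of a given parity are $\lambda^n$-separated, and (i) follows.

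For a class $A$, let $I_A=[\min A,\max A]$. This interval is shorter than $\lambda^n$. Hence every interval $K_u$, $|u|=n$, which meets $I_A$ contains one of its endpoints, and
\begin{equation}\label{ends}
\sum_{|u|=n,\ K_u\cap I_A\ne\emptyset}p_u\le m_n(\min A)+m_n(\max A)\le2\gamma_A.
\end{equation}
In particular $\mu(I_A)\le2\gamma_A$, which gives (iv).

Next we use the convexity of $x\mapsto x^q$, as is done for $q>1$ in \cite{ps}. By \eref{rec} and Jensen's inequality, for $y\in A$,
\[m_N(y)^q\le m_n(y)^{q-1}\sum_{|u|=n,\ y\in K_u}p_u\,m_{N-n}(S_u^{-1}y)^q.\]
Here $m_n(y)^{q-1}\le(\gamma_A/2)^{q-1}$, and each set $S_u^{-1}(A\cap K_u)$ is $\lambda^{N-n}$-separated. Summing over $y$ and using \eref{ends}, we obtain (ii).

To get (iii), apply (ii) to the $n$-classes of $E'$. They lie in at most three intervals of the grid and satisfy $\gamma_A\ge\gamma$, so it remains to sum three geometric series.

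Finally, the points of $A$ which are not inner lie in two intervals of length $\lambda^{n+k}$, and they satisfy $m_{n+k}\ge p^k\gamma_A/2$ by \eref{easy}. By (iii) at level $n+k$, they contribute at most $Cp^{kq}\gamma_A^qW_{N-n-k}$. Summing over $A$ and using (i) gives (v). $\square$

\medskip
\noindent{\bf Proof of theorem~\ref{bc}.} By (i) and (ii) of the lemma, $W_{n+k}\le CW_nW_k$. Hence $\kappa=\lim W_n^{1/n}$ exists, and
\begin{equation}\label{fekete}
W_n\ge c\kappa^n\quad\mbox{for all }n.
\end{equation}
By \eref{easy}, $Z(\lambda^n)\le W_n$. On the other hand, $\mu([0,r])=p\,\mu([0,r/\lambda])$ for $r<t_2$, so that
\begin{equation}\label{endpoint}
cp^n\le\mu(B(0,\lambda^n))\le Cp^n.
\end{equation}
Consequently
\begin{equation}\label{chain}
p^q\le\lambda^{-\underline\tau(q)}\le\lambda^{-\tau(q)}\le\kappa.
\end{equation}
If $\kappa=p^q$, all these numbers are equal.

Suppose that $\kappa>p^q$. Fix $\eps\in(0,1)$, and put $k=\lceil\eps n\rceil$ and $N=n+k$. Choose a $\lambda^N$-separated set $E$ with $\sum_{y\in E}m_N(y)^q\ge W_N/2$. By (v), the points which are not $(n,k)$-inner contribute at most
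\[Cp^{kq}W_n=C\,\frac{W_n}{\kappa^n}\left(\frac{p^q}{\kappa}\right)^k\kappa^N=o(\kappa^N).\]
By \eref{fekete}, the inner points contribute at least $c\kappa^N$ for large $n$. For such a point $y$, (iv) and \eref{easy} give
\[\mu(B(y,\lambda^N/3))\le4m_n(y)\le4p^{-k}m_N(y).\]
These balls are disjoint, so $Z(\lambda^N/3)\ge c\,p^{k|q|}\kappa^N$. Consecutive values of $N$ differ by at most $2$. Hence $\lambda^{-\underline\tau(q)}\ge p^{\eps|q|}\kappa$, and we let $\eps$ tend to $0$. In both cases $\lambda^{-\underline\tau(q)}=\lambda^{-\tau(q)}=\kappa$. $\square$

\section{Frostman measures and level sets}

The estimates of lemma~\ref{classes} also determine the dimension of the level sets.

\begin{theorem}\label{bcfm}
If $\mu$ satisfies \eref{hyp}, then \eref{fm} holds at every $q<0$ where $\tau$ is differentiable.
\end{theorem}

\noindent{\bf Proof.} Let $\alpha=-\tau'(q)$, $f=\alpha q+\tau(q)$ and $\kappa=\lambda^{-\tau(q)}$. In view of the general upper bound, we have to show that $E_\alpha\ne\emptyset$ and $\dim(E_\alpha)\ge f$.

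Put $a=\log p/\log\lambda$. By \eref{chain}, $\tau(q')\ge-aq'$ for all $q'<0$. If $\kappa=p^q$, equality holds at $q$, so $\alpha=a$ and $f=0$. Since $0\in E_a$ by \eref{endpoint}, we are done in this case. From now on $\kappa>p^q$.

We build an auxiliary measure by the method of Michon and Peyri\`ere, in the one-sided form given in \cite[proposition~3.1]{te}. For each $N$, choose a $\lambda^N$-separated set $E^{(N)}$ such that the measure
\[\nu_N=\sum_{y\in E^{(N)}}m_N(y)^q\,\delta_y\]
has mass at least $W_N/2$. The series $\Phi(z)=\sum_Nz^{-N}W_N$ converges for $z>\kappa$, and by \eref{fekete} it tends to infinity as $z\downarrow\kappa$. Let $\nu$ be a weak$^*$ limit point of $\Phi(z)^{-1}\sum_Nz^{-N}\nu_N$ as $z\downarrow\kappa$. Its mass is at least $1/2$. Finitely many terms of the series do not affect the limit. Hence, for a relatively open set $O\subset[0,1]$ and fixed $b,b',n,n'\ge0$,
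\begin{equation}\label{principle}
\fl \nu_N(O)\le bW_{N-n}+b'W_{N-n'}\ \mbox{ for large }N\quad\Longrightarrow\quad\nu(O)\le b\kappa^{-n}+b'\kappa^{-n'}.
\end{equation}

Fix $\eps>0$. Call an $n$-class $A$ of $E^{(N)}$ {\em atypical} if $\gamma_A\le2\lambda^{n(\alpha+\eps)}$ or $\gamma_A\ge\lambda^{n(\alpha-\eps)}$. For $0<\eta<|q|$, lemma~\ref{classes}(i) applied at $q\pm\eta$ gives
\[\sum_{A\ {\rm atypical}}\gamma_A^q\le C\lambda^{n\eta(\alpha+\eps)}W_n(q-\eta)+C\lambda^{-n\eta(\alpha-\eps)}W_n(q+\eta).\]
We know from section~3 that $W_n(q\pm\eta)^{1/n}\to\lambda^{-\tau(q\pm\eta)}$, and $\tau(q\pm\eta)=\tau(q)\mp\alpha\eta+o(\eta)$. Fix $\eta$ small and use lemma~\ref{classes}(ii). We find $\zeta\in(0,1)$ such that, for all large $n$ and all $N\ge n$,
\begin{equation}\label{atyp}
\sum_{A\ {\rm atypical}}\nu_N(A)\le\zeta^n\kappa^nW_{N-n}.
\end{equation}

Let $k=\lceil\eps n\rceil$ and consider the relatively open sets
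\[\fl O_n=\{y:\ m_n(y)<\lambda^{n(\alpha+\eps)}\},\qquad O'_n=\{y:\ \mu(U(y,\lambda^{n+k}))>2\lambda^{n(\alpha-\eps)}\}.\]
A point of $E^{(N)}\cap O_n$ belongs to an atypical class. By lemma~\ref{classes}(iv), a point of $E^{(N)}\cap O'_n$ either belongs to an atypical class or is not $(n,k)$-inner. From \eref{principle}, \eref{atyp} and lemma~\ref{classes}(v), we deduce that
\[\nu(O_n)\le\zeta^n\quad\mbox{and}\quad\nu(O_n')\le\zeta^n+C\,\frac{W_n}{\kappa^n}\left(\frac{p^q}{\kappa}\right)^k.\]
Both bounds are summable in $n$. By the Borel--Cantelli lemma and \eref{easy}, for $\nu$-almost every $y$ and all large $n$,
\[\mu(B(y,\lambda^n))\ge\lambda^{n(\alpha+\eps)}\quad\mbox{and}\quad\mu(U(y,\lambda^{n+k}))\le2\lambda^{n(\alpha-\eps)}.\]
The measure $\nu$ does not depend on $\eps$. It is therefore carried by $E_\alpha$, which is thus non-empty.

It remains to bound the dimension when $f>0$. Take $\eps$ so small that $f+\eps q>0$. Let $O$ be a union of $P$ open intervals of length $2\lambda^n$, with $n$ large. We estimate $\nu_N(O\setminus O_n)$ by lemma~\ref{classes}(iii), and $\nu_N(O_n)$ by \eref{atyp}. Then \eref{principle} gives
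\[\nu(O)\le CP\lambda^{n(\alpha+\eps)q}\kappa^{-n}+\zeta^n=CP\lambda^{n(f+\eps q)}+\zeta^n.\]
Now cover $E_\alpha$ by open intervals of lengths $2\lambda^{n_i}$ with $n_i\ge n_0$. Grouping the intervals of equal length, we get
\[\frac12\le\nu(E_\alpha)\le C\sum_i\lambda^{n_i(f+\eps q)}+\sum_{n\ge n_0}\zeta^n.\]
The last sum is less than $1/4$ for large $n_0$. Hence $\dim(E_\alpha)\ge f+\eps q$, and we let $\eps$ tend to $0$. $\square$

\section{Light and heavy digits}

We now describe the class in which the counterexamples will be found. Let $\ell\ge2$ be an integer, and let $L$ and $H$ be disjoint non-empty finite subsets of $\R$. Their elements are called {\em light} and {\em heavy} digits respectively. To each digit $e$ we attach the map $S_e(x)=(x+e)/\ell$ and a weight $p_e>0$. Then $\mu$ is the law of $\sum_{n\ge1}\xi_n\ell^{-n}$, where the digits $\xi_n$ are independent with distribution $(p_e)$. An {\em expansion} of $x\in K$ is a sequence of digits such that $x=\sum e_n\ell^{-n}$. We assume that
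\begin{equation}\label{carry}
\fl\{h-1,h+1\}\cap H\ne\emptyset\ \mbox{ for all }h\in H,\qquad\{b-\ell,b+\ell\}\subset H\ \mbox{ for all }b\in L,
\end{equation}
and that
\begin{equation}\label{heavy}
p_h\ge1/\ell\quad\mbox{for all }h\in H.
\end{equation}
We denote by $D$ the diameter of $K$ and by $p_-$ the smallest weight, and we set
\[\tilde\tau(q)=\log_\ell\left(\sum_{b\in L}p_b^q\right).\]

\begin{lemma}\label{absorb}
If the word $u$ begins with a heavy digit, then $S_u=S_v$ for some $v\in H^{|u|}$.
\end{lemma}

\noindent{\bf Proof.} Let $b$ be the first light digit of $u$, if there is one, and let $h$ be the digit before it. The map $S_{hb}$ depends only on the number
\[\ell h+b=\ell(h+1)+(b-\ell)=\ell(h-1)+(b+\ell).\]
By \eref{carry}, we can replace $hb$ by two heavy digits without changing $S_u$. Repeat until no light digit is left. $\square$

\begin{remark}\rm
This is the property that we take from \cite{te}. There it comes from the reflection $T(x)=1-x$, through the identity $S_h\circ S_b=(S_h\circ T)\circ(T\circ S_b)$. Using a carry instead allows all our maps to have the same positive ratio. Part (i) of the next proposition is the analogue of the upper bound in \cite[theorem~4.2]{te}. The matching lower bound is no longer automatic.
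\end{remark}

\begin{proposition}\label{bounds}
Assume \eref{carry} and \eref{heavy}.
\begin{enumerate}
\item For every $q<0$, $\tau(q)\le\max(\tilde\tau(q),1-q)$.
\item If $x\in K$ has an expansion with a heavy digit among its first $j$ digits, then $\mu(B(x,D\ell^{-n}))\ge p_-^j\,\ell^{-n}$ for all $n$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} Let $u$ consist of the first $n$ digits of an expansion of $x$. Let $\beta\in L^k$ be its longest prefix made of light digits. By lemma~\ref{absorb}, $S_u=S_{\beta v}$ with $v\in H^{n-k}$. Hence $x\in K_{\beta v}\subset B(x,D\ell^{-n})$ and
\[\mu(B(x,D\ell^{-n}))\ge p_\beta p_v\ge p_\beta\,\ell^{-(n-k)}.\]
This proves (ii). Distinct balls of a $D\ell^{-n}$-packing give distinct words $\beta v$, and $\#H\le\ell$ by \eref{heavy}. Therefore
\[Z(D\ell^{-n})\le\sum_{k=0}^n\ell^{k\tilde\tau(q)}\,\ell^{(n-k)(1-q)},\]
and (i) follows. $\square$

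\section{Counterexamples}

\subsection{A spectrum which does not exist}

Fix $s>1$. For $1/2<\theta<3/2$, take
\[\ell=8,\qquad L=\{0\},\qquad H=\{-8,-7,\theta,\theta+1,7,8\}.\]
Give the weight $8^{-s}$ to the digit $0$, and the weight $(1-8^{-s})/6$ to each heavy digit. Conditions \eref{carry} and \eref{heavy} are satisfied, and $\tilde\tau(q)=-sq$. We write $\mu_\theta$ for the measure and $K(\theta)\subset[-8/7,8/7]$ for its support.

Regard the seven digits as formal symbols, and let $\Sigma$ be the compact space of sequences of these symbols. The point with expansion $\omega\in\Sigma$ is
\[\pi_\theta(\omega)=a(\omega)+\theta\,b(\omega),\qquad|a(\omega)|\le8/7,\quad0\le b(\omega)\le1/7,\]
where the continuous functions $a$ and $b$ do not depend on $\theta$. The measure $\mu_\theta$ is the image under $\pi_\theta$ of a fixed product measure. With $\phi=-a/(1+b)$, we have
\begin{equation}\label{trans}
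S_\theta(\pi_\theta(\omega))=\frac{1+b(\omega)}{8}\,(\theta-\phi(\omega)).
\end{equation}
Thus
\[\Theta=\phi(\Sigma)\cap(1/2,3/2)\]
is the set of parameters for which the heavy cylinder $S_\theta(K(\theta))$ contains the fixed point $0$ of the light map. It contains $1=\phi(-8,0,0,\ldots)$. Being relatively open in a compact set, $\Theta$ is a Baire space.

\begin{theorem}\label{main}
For every $\theta$ in a dense $G_\delta$ subset of $\Theta$, the measure $\mu_\theta$ satisfies
\[\underline\tau(q)\le1-q<-sq=\tau(q)\qquad\mbox{for all }q<-\frac1{s-1}.\]
In particular, its spectrum exists at none of these values of $q$.
\end{theorem}

We study the smallest mass
\[\psi_\theta(r)=\inf_{x\in K(\theta)}\mu_\theta(B(x,r))\]
on two dense sets of parameters. On the first one the light cylinders are eventually hidden, and on the second one they remain exposed.

\begin{lemma}\label{hidden}
There is a dense set $F\subset\Theta$ such that, for $\theta\in F$, we have $\psi_\theta(r)\ge c(\theta)\,r$ for all small $r$.
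\end{lemma}

\noindent{\bf Proof.} Let $F$ be the set of points of $\Theta$ of the form $\phi(v00\cdots)$, where $v$ is a finite word. It is dense in $\Theta$, because $\phi$ is continuous and such sequences are dense in $\Sigma$.

For $\theta=\phi(v00\cdots)$, \eref{trans} shows that $S_\theta\circ S_v$ fixes $0$. Hence $S_\theta\circ S_v=S_0^{\,j}$, where $j=|v|+1$. If an expansion begins with $j$ zeros, we may replace them by the word $\theta v$. So every point of $K(\theta)$ has an expansion with a heavy digit among its first $j$ digits, and proposition~\ref{bounds}(ii) applies. $\square$

\begin{lemma}\label{exposed}
There is a dense set $G\subset\Theta$ such that, for $\theta\in G$, we have $\psi_\theta(r)\le C(\theta)\,r^s$ for all small $r$.
\end{lemma}

\noindent{\bf Proof.} If $\omega$ and $\omega'$ share their first $n$ symbols, then $|\phi(\omega)-\phi(\omega')|\le C8^{-n}$. The compact set $\phi(\Sigma)$ is thus covered by $7^n$ intervals of length $C8^{-n}$, and has empty interior.

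Let $G$ be the set of $\theta\in\Theta$ such that $(\theta-\eps,\theta)\cap\phi(\Sigma)=\emptyset$ for some $\eps>0$. Given $\theta'\in\Theta$, choose $t\in(1/2,\theta')\setminus\phi(\Sigma)$ as close to $\theta'$ as we wish. The smallest point of $\phi(\Sigma)\cap[t,\theta']$ belongs to $G$. Hence $G$ is dense.

Fix $\theta\in G$ and a corresponding $\eps<1/3$. By \eref{trans}, $S_\theta(K(\theta))$ does not meet $(0,\eps/8)$. The other heavy cylinders do not meet this interval either, since their digits satisfy $|h|>3/2$ and $3/2-8/7>1/3$. For $r\le\eps/8$, only the light map contributes to the mass of $(0,r)$, so
\[\mu_\theta((0,r))=8^{-s}\mu_\theta((0,8r)).\]
By iteration, $\mu_\theta((0,r))\le Cr^s$ for all $r>0$.

Given $r<1$, choose $n\ge0$ with $r<8^{-n}\le8r$. The point $8^{-n}$ belongs to $K(\theta)$, as it has an expansion with the digit $8$ in position $n+1$ and zeros elsewhere. Since $B(8^{-n},r)\subset(0,10r)$, the lemma follows. $\square$

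\medskip
\noindent{\bf Proof of theorem~\ref{main}.} Suppose that $|\theta-\theta'|\le r$. Then $|\pi_\theta-\pi_{\theta'}|\le r/7$ on $\Sigma$, so that
\[\mu_\theta(B(\pi_\theta(\omega),r))\le\mu_{\theta'}(B(\pi_{\theta'}(\omega),2r))\quad\mbox{for all }\omega\in\Sigma.\]
Hence
\begin{equation}\label{stable}
\psi_\theta(r)\le\psi_{\theta'}(2r)\quad\mbox{whenever }|\theta-\theta'|\le r.
\end{equation}
For $j\ge1$, define
\begin{eqnarray*}
F_j=\{\theta\in\Theta:\ \psi_\theta(r)\ge r^{1+1/j}\mbox{ for some }r<1/j\},\\
G_j=\{\theta\in\Theta:\ \psi_\theta(r)\le r^{s-1/j}\mbox{ for some }r<1/j\}.
\end{eqnarray*}
Let $\theta\in F$ and fix $r$ small enough. By lemma~\ref{hidden} and \eref{stable}, every $\theta'\in\Theta$ with $|\theta'-\theta|\le r/2$ satisfies
\[\psi_{\theta'}(r)\ge c(\theta)\,r/2\ge r^{1+1/j}.\]
So $F$ lies in the interior of $F_j$ relative to $\Theta$. Likewise, if $\theta\in G$, $r$ is small enough and $|\theta'-\theta|\le r$, then
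\[\psi_{\theta'}(r)\le\psi_\theta(2r)\le C(\theta)(2r)^s\le r^{s-1/j}.\]
So $G$ lies in the interior of $G_j$. By Baire's theorem, the intersection of all these interiors is a dense $G_\delta$ subset of $\Theta$. For $\theta$ in this set,
\begin{equation}\label{mink}
\liminf_{r\to0}\frac{\log\psi_\theta(r)}{\log r}\le1\quad\mbox{and}\quad\limsup_{r\to0}\frac{\log\psi_\theta(r)}{\log r}\ge s.
\end{equation}
An $r$-packing has at most $C/r$ balls, so
\[\psi_\theta(r)^q\le Z(r,q)\le Cr^{-1}\psi_\theta(r)^q.\]
By \eref{mink}, $\underline\tau(q)\le1-q$ and $\tau(q)\ge-sq$ for every $q<0$. If $q<-1/(s-1)$, then $-sq>1-q$, and proposition~\ref{bounds}(i) gives $\tau(q)=-sq$. $\square$

\begin{remarks}\rm
\begin{enumerate}
\item[1.] The two limits in \eref{mink} are the lower and upper Minkowski dimensions of $\mu_\theta$ in the sense of Falconer, Fraser and K\"aenm\"aki \cite{ffk}. A self-similar measure on the line therefore need not have a Minkowski dimension, and the gap can be arbitrarily large.
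\item[2.] Our parameters are extremely well approximated by parameters with additional exact overlaps. Approximations of this kind were used by Baker \cite{ba} and by B\'ar\'any and K\"aenm\"aki \cite{bk} to obtain super-exponentially close cylinders.
\item[3.] The measure depends on the threshold $-1/(s-1)$. We do not know whether the spectrum of a single self-similar measure can fail to exist at all negative $q$.
\end{enumerate}
\end{remarks}

\subsection{Empty level sets where the spectrum is analytic}

With two light digits, the exposed parts can be made exponentially numerous. Take $\ell=30$, $L=\{0,10\}$ and $H=L+H_0$, where
\[H_0=\{-58,-57,-30,-29,2,3,29,30\}.\]
Given $1<s<s'$, let $p_0=30^{-s}$ and $p_{10}=30^{-s'}$, and share the remaining mass equally among the sixteen heavy digits. Conditions \eref{carry} and \eref{heavy} hold. The weak separation condition also holds, since the translation part of $S_u$ belongs to $30^{-|u|}\mathbb Z$. We have $K\subset[-2,40/29]$, and $K$ contains the fixed point $-2$ of $S_{-58}$.

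\begin{theorem}\label{empty}
For this measure and every $q<-1/(s-1)$,
\[\underline\tau(q)=\tau(q)=\log_{30}\left(p_0^q+p_{10}^q\right).\]
In particular, $\tau$ is analytic and strictly convex on this half-line. For each such $q$, the number $\alpha=-\tau'(q)$ satisfies
\[\tau^*(\alpha)>0\quad\mbox{and}\quad E_\alpha=\emptyset.\]
\end{theorem}

We first check that the left end of each light cylinder is exposed.

\begin{lemma}\label{left}
Let $I=[-5/2,-3/2]$ and $\beta\in L^n$. If $u$ is a word of length $n$ and $K_u$ meets $S_\beta(I)$, then $u=\beta$.
\end{lemma}

\noindent{\bf Proof.} Define integers by $z_0=0$ and $z_k=30z_{k-1}+u_k-\beta_k$. Then
\[S_{\beta_1\cdots\beta_k}^{-1}\circ S_{u_1\cdots u_k}(x)=x+z_k,\]
so $K+z_k$ meets $S_{\beta_{k+1}\cdots\beta_n}(I)$. Both light maps send $[-5/2,1/2]$ into itself. Since $K\subset[-2,40/29]$, it follows that $-3\le z_k\le2$ for all $k$. For $k=n$ the set $K+z_n$ meets $I$, so $z_n\le0$.

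The differences $u_k-\beta_k$ belong to $\Delta=(\{0\}\cup H_0)+\{-10,0,10\}$, and
\[\Delta\cap[-3,2]=\{0,2\},\qquad(60+\Delta)\cap[-3,2]=\{2\}.\]
If $u\ne\beta$, the first non-zero $z_k$ is therefore equal to $2$, and so are all the following ones. This contradicts $z_n\le0$. $\square$

\medskip
\noindent{\bf Proof of theorem~\ref{empty}.} The intervals $S_\beta(I)$, $\beta\in L^n$, are balls of radius $30^{-n}/2$ centred at the points $S_\beta(-2)\in K$. They are disjoint, since their centres differ by non-zero multiples of $10\cdot30^{-n}$. By lemma~\ref{left}, $\mu(S_\beta(I))\le p_\beta$. Hence $\underline\tau(q)\ge\tilde\tau(q)$ for all $q<0$. If $q<-1/(s-1)$, then $\tilde\tau(q)>-sq>1-q$, and proposition~\ref{bounds}(i) gives $\tau(q)=\underline\tau(q)=\tilde\tau(q)$.

For such a $q$, put $t=p_0^q/(p_0^q+p_{10}^q)\in(0,1)$. Differentiating, we find
\[\fl\alpha=ts+(1-t)s'>1\quad\mbox{and}\quad\tau^*(\alpha)=-t\log_{30}t-(1-t)\log_{30}(1-t)>0.\]

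Finally, every point of $K$ has an expansion containing a heavy digit. Indeed, if all the digits $b_n$ are light, then
\[\sum_{n\ge1}\frac{b_n}{30^n}=\frac{b_1+2}{30}+\sum_{n\ge2}\frac{b_n-58}{30^n},\]
and the digits on the right are heavy. By proposition~\ref{bounds}(ii),
\[\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\le1\quad\mbox{for all }x\in K.\]
Since $\alpha>1$, the set $E_\alpha$ is empty. $\square$

\begin{remark}\rm
The last inequality shows that these level sets remain empty if the limit in their definition is replaced by a lower or an upper limit.
\end{remark}

\end{document}
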